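# Multi-mode limits on the quantum noise of pulse pumped fiber optical parametric amplifiers with Raman scattering and loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the noise of the twin beams from a fiber optical parametric amplifier (FOPA) can be reduced when Raman scattering and loss are present. Within linearized quantum theory, the intensity difference noise is bounded below by the solution of one scalar differential equation. The bound holds for every pump shape, seed, dispersion profile, filter and electronic weighting. Inside the Raman band, it implies that the noise reduction factor grows at most linearly with the nonlinear phase. For a flat Raman response we construct a phase mismatch profile that reaches the bound at every length, loss and temperature, provided the pump power is raised by $|\gamma|^2/(\mathrm{Re}\,\gamma)^2$. Here $\gamma$ is the complex nonlinear coefficient, and the factor is about 1.0004 for silica at 1 THz detuning. We also obtain an exact multi-mode expression for the noise figure and an asymptotically tight lower bound on its Raman part.

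## I. Introduction

Four wave mixing in an optical fiber amplifies a weak signal and creates an idler whose photon number follows that of the signal. With a pulsed pump, high gain is available at low average power. Intensity difference noise below the shot-noise limit (SNL) has been observed in this way [1,2], with a reduction of 10.4 dB after correction for losses [2]. Raman scattering is a standing obstacle, and recent experiments still cool the fiber to suppress it [3].

Guo, Li, Liu and Ou gave a multi-mode theory of this amplifier [4]. They found that the high gain noise figure exceeds 3 dB unless the joint spectral function (JSF) is factorable and the seed is matched to it. With ideal detection, their intensity difference noise falls as the inverse gain, and thus exponentially with pump power. They left open the effects of Raman scattering, higher-order mixing and saturation. Other work on high gain twin beams has supplied the Schmidt mode description [5] and the effects of time ordering [6].

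The quantum theory of the Raman response is well established [7]. For a continuous wave (CW) pump, Shapiro and Boivin calculated the squeezing in a dispersionless fiber [8]. Voss, Kumar and Köprülü treated uniform dispersive fibers and found that the squeezing saturates when the linear phase mismatch is nonzero [9,10]. Pulsed Kerr squeezing has been simulated and optimized within particular families of pulses [11]. These studies evaluate given designs, so they do not exclude a much better pulse shape or dispersion map.

Two more general results are relevant. Dean et al. give a limit set by the ratio of internal loss to gain, which contains no Raman noise [12]. Schuch, Wolf and Cirac showed that the best squeezing from a given noisy Gaussian operation, assisted by arbitrary passive optics, obeys a scalar recursion [13]. Their idea underlies Sec. IV A. For a FOPA, however, the operation itself depends on a pump that is to be optimized, and arbitrary passive optics would include noiseless frequency conversion between signal and idler.

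In this paper we bound the noise over all pumps and dispersion maps, and show that control of the phase mismatch suffices to approach the bound on the twin beams. To our knowledge, neither the bounds nor the profile have been given before.

Section II recalls the single-mode amplifier. Section III sets up the multi-mode model. Section IV derives the limits, Eqs. (16), (18) and (19). Section V constructs the nearly optimal amplifier, leading to Eq. (25), and examines loss and pulse shape. Section VI concludes.

## II. Single-mode FOPA with Raman noise

Let a CW pump of photon flux $P$ couple the anti-Stokes and Stokes modes $\hat a_\pm$ at detunings $\pm\Omega$. We write

$$\gamma=\gamma_1+i\gamma_2=|\gamma|e^{i\varphi},\qquad N=(2n+1)\gamma_2 ,$$

where $2\gamma_2\ge0$ is the Raman gain coefficient and $n$ is the thermal phonon number at $\Omega$. After common phases are removed, $\psi=(\hat a_+,\hat a_-^\dagger)^T$ obeys [9,10]

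$$\psi'=\Big[-\frac\alpha2+iZ(\delta+\gamma PJ)\Big]\psi+i\sqrt P\begin{pmatrix}1\\-1\end{pmatrix}\hat m+\sqrt\alpha\,\hat v. \tag{1}$$

A prime denotes $d/dz$, $Z=\mathrm{diag}(1,-1)$, and $J$ is the $2\times2$ matrix of ones. The linear mismatch is $2\delta=k_++k_--2k_p$, so phase matching means $\delta=-\gamma_1P$. The power loss $\alpha$ admits the vacuum noise $\hat v$. The phonon noise is phase insensitive, with $\langle\{\hat m(z),\hat m^\dagger(\tilde z)\}\rangle=2N\delta(z-\tilde z)$.

A bright coherent seed enters the band $\epsilon=\pm$, which we call the signal. Let $g$ be its photon number gain, and $I_s$, $I_i$ the detected signal and idler photon numbers. Following Ref. [4], we define

$$NF=\frac{\Delta I_s^2}{gI_s},\qquad R_t=\frac{\Delta(I_s-rI_i)^2}{I_s+r^2I_i}, \tag{2}$$

where $r$ is an electronic weight. The SNL is $R_t=1$.

The known solution for $\delta=\alpha=0$ [8–10] will serve as a reference. Put $\Phi=\int_0^LP\,dz$ and $\zeta=\gamma\Phi$. Since $(ZJ)^2=0$,

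$$\psi(L)=(1+i\zeta ZJ)\psi(0)+i\begin{pmatrix}1\\-1\end{pmatrix}\int_0^L\sqrt P\,\hat m\,dz .$$

The idler conversion is $g_i=|\zeta|^2$ and the gain is $g=1-2\epsilon\gamma_2\Phi+g_i$. The signal noise is $\Delta I_s^2/I_s=g+g_i+2N\Phi$, so

$$NF=2-\frac1g+\frac{2\eta N\Phi}{g},\qquad \eta=1+\frac{\epsilon}{2n+1}. \tag{3}$$

For a Stokes seed and $r=1+d$, the input signal, the input idler and the phonons give the three terms of

$$\frac{\Delta(I_s-rI_i)^2}{I_{in}}=(1+2\gamma_2\Phi-dg_i)^2+|2\gamma_2\Phi-dg_i+id\zeta^*|^2+2N\Phi|1+id\zeta|^2 . \tag{4}$$

With $r=1$, $R_t$ tends to $4\sin^2\varphi$ at high gain. With $r=I_s/I_i=g/g_i$, the first term vanishes and both squared moduli equal $r$. Then

$$R_t=\frac{1+2N\Phi}{g+g_i}\simeq\frac{N}{|\gamma|^2\Phi}\qquad(\Phi\to\infty). \tag{5}$$

## III. Pulse pumped FOPA with Raman noise

### A. Multi-mode model

Let the pump $A(z,t)$ be any classical field with $|A(z,t)|^2\le P(z)$. The components of $\psi$ are now fields in two finite bands, one on each side of the pump. They beat with the pump through the operator

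$$M\psi=A^*\psi_++A\psi_- .$$

We call the set of frequencies $\Omega>0$ that can occur in $M\psi$ the beat band. The Kerr–Raman propagation equation [7], linearized about the pump, is

$$\psi'=\Big(iH-\frac\alpha2\Big)\psi+iZM^\dagger(\gamma M\psi+\hat m)+\sqrt\alpha\,\hat v. \tag{6}$$

Here $\gamma$ and $N$ act on the beat band as multiplication by $\gamma(\Omega)$ and $N(\Omega)$. The phonon noises at different $z$ and $\Omega$ are independent.

We assume only that $H(z)$ is self-adjoint, that $\alpha(z)\ge\alpha_0(z)$ for a number $\alpha_0(z)\ge0$, and that both operators commute with $Z$. Thus $H$ includes dispersion of all orders, walk-off, cross-phase modulation and pulse shapers. Filters and inefficient detectors are lossy sections with $A=0$. The input is coherent, so its fluctuations are those of vacuum.

Equation (6) retains time ordering and puts no restriction on the JSF. For a CW pump it reduces to Eq. (1) at each $\Omega$.

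### B. Derivation of the balance relations

From now on $\psi$ denotes the fluctuation about the mean field $\bar\psi$. Every output quadrature has the form $\hat X=\langle u(L),\psi(L)\rangle+\mathrm{h.c.}$ for a pair of mode functions $u=(u_+,u_-)$. The inner product is antilinear in its first argument, and the vacuum variance of $\hat X$ is $\|u(L)\|^2$.

We use the back-propagation method [14]. Define $u(z)$ by

$$u'=\Big(iH+\frac\alpha2\Big)u+iM^\dagger\gamma^*y,\qquad x=Mu,\qquad y=MZu. \tag{7}$$

Equations (6) and (7) give $\langle u,\psi\rangle'=i\langle y,\hat m\rangle+\langle u,\sqrt\alpha\,\hat v\rangle$. The input and the two reservoirs are independent, so the variance of $\hat X$ is

$$V=\|u(0)\|^2+\mathcal N+\int_0^L\langle u,\alpha u\rangle dz,\qquad \mathcal N=2\int_0^L\langle y,Ny\rangle dz. \tag{8}$$

Taking the inner product of Eq. (7) with $u$ and with $Zu$ gives

$$(\|u\|^2)'=\langle u,\alpha u\rangle+2\,\mathrm{Im}\langle y,\gamma x\rangle, \tag{9}$$

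$$\langle u,Zu\rangle'=\langle u,Z\alpha u\rangle+2\langle y,\gamma_2y\rangle. \tag{10}$$

Finally, the parallelogram law gives

$$\|x\|^2+\|y\|^2=2\|A^*u_+\|^2+2\|Au_-\|^2\le2P\|u\|^2. \tag{11}$$

The same function $y$ controls the parametric gain in Eq. (9) and the Raman noise in Eq. (8). A mode that is hidden from the phonons therefore cannot be squeezed. The pump shape will enter our bounds only through Eq. (11).

### C. Key parameters

For bright beams, the fluctuation of $I_s-rI_i$ is the quadrature with $u_\epsilon(L)=\bar\psi_\epsilon(L)$ and $u_{-\epsilon}(L)=-r\bar\psi_{-\epsilon}(L)$. Hence

$$R_t=V/\|u(L)\|^2. \tag{12}$$

Time-resolved weights, frequency-resolved weights and homodyne detection correspond to other choices of $u(L)$.

For the noise figure, let $\chi$ be the normalized seed mode and $T$ the signal-to-signal block of the propagator of Eq. (6). With $G=T^\dagger T$ we have

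$$g=\langle\chi,G\chi\rangle,\qquad \mathrm{Var}\,G=\langle\chi,G^2\chi\rangle-g^2 .$$

Take $u_\epsilon(L)=T\chi/\sqrt g$ and $u_{-\epsilon}(L)=0$. Then $NF=V/g$, $u_\epsilon(0)=G\chi/\sqrt g$, and $\epsilon\langle u,Zu\rangle=1$ at $z=L$. We integrate Eq. (10), multiply by $\epsilon$ and add Eq. (8):

$$V+1=2\|u_\epsilon(0)\|^2+2\int_0^L\big[\langle y,\eta Ny\rangle+\langle u_\epsilon,\alpha u_\epsilon\rangle\big]dz .$$

Therefore

$$NF=2-\frac1g+\frac{2\,\mathrm{Var}\,G}{g^2}+\frac2g\int_0^L\big[\langle y,\eta Ny\rangle+\langle u_\epsilon,\alpha u_\epsilon\rangle\big]dz. \tag{13}$$

This is the quantum limit $2-1/g$ [15] plus three nonnegative terms, due to mode mismatch, phonons and signal loss. Without phonons and loss, the limit is reached exactly when the seed is an eigenfunction of $G$. The factorability required in Ref. [4] is thus unnecessary, as the Schmidt picture [5] also suggests.

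## IV. Noise limits for an arbitrary JSF

### A. Intensity difference noise

With the supremum taken over the beat band, define

$$f(\lambda)=\sup_\Omega\Big[\sqrt{N^2+|\gamma|^2\lambda^2}-N\Big], \tag{14}$$

and let $\Lambda(z)$ solve

$$\Lambda'=\alpha_0(1-\Lambda)-2Pf(\Lambda),\qquad\Lambda(0)=1. \tag{15}$$

Since $f$ is nonnegative and Lipschitz with $f(0)=0$, the solution is unique and lies in $(0,1]$. Our first result is that every amplifier of Sec. III, with any choice of $u(L)$, satisfies

$$\boxed{R_t\ge\Lambda(L).} \tag{16}$$

To prove this, set

$$F(z)=\|u(0)\|^2+\int_0^z\big[2\langle y,Ny\rangle+\langle u,\alpha u\rangle\big]d\tilde z-\Lambda(z)\|u(z)\|^2 .$$

Then $F(0)=0$ and $F(L)=V-\Lambda(L)\|u(L)\|^2$. By Eq. (9),

$$F'=2\langle y,Ny\rangle-2\Lambda\,\mathrm{Im}\langle y,\gamma x\rangle+(1-\Lambda)\langle u,\alpha u\rangle-\Lambda'\|u\|^2. \tag{17}$$

At each frequency, the integrand of the first two terms is at least $2N|y|^2-2\Lambda|\gamma||x||y|$. This quadratic form in $(|x|,|y|)$ has smallest eigenvalue

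$$N-\sqrt{N^2+|\gamma|^2\Lambda^2}\ \ge\ -f(\Lambda).$$

Integrating over $\Omega$ and using Eq. (11), we find

$$F'\ge\big[-2Pf(\Lambda)+\alpha_0(1-\Lambda)-\Lambda'\big]\|u\|^2=0 .$$

Thus $F(L)\ge0$, which is Eq. (16).

A simpler form follows when the beat band lies inside the Raman spectrum, so that

$$\kappa=\sup_\Omega\frac{|\gamma|^2}{N}<\infty .$$

Then $f(\lambda)\le\kappa\lambda^2/2$, and Eq. (15) gives $(1/\Lambda)'\le\kappa P$. Hence

$$\boxed{R_t\ge\frac1{1+C},\qquad C=\kappa\int_0^LP\,dz.} \tag{18}$$

The gain may grow exponentially with pump power, but the noise reduction factor $1/R_t$ grows at most linearly. Equation (5), applied at the frequency that maximizes $|\gamma|^2/N$, shows that the coefficient $\kappa$ cannot be improved.

### B. Noise figure

Take the unit vector $u(L)$ used for Eq. (13), and put

$$Q(z)=\|u(z)\|^2+\int_z^L\langle u,\alpha u\rangle d\tilde z .$$

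Then $Q(L)=1$ and $V=Q(0)+\mathcal N$. Equations (9) and (11) give

$$|Q'|\le2\|\gamma^*y\|\,\|x\|\le2\sqrt{\kappa\langle y,Ny\rangle}\sqrt{2PQ}.$$

Integrating $(\sqrt Q)'$ and applying the Cauchy–Schwarz inequality in $z$, we get $\sqrt{Q(0)}\le1+\sqrt{C\mathcal N}$. It follows that

$$V\le\big(1+\sqrt{(1+C)\mathcal N}\big)^2 .$$

Equation (13) also gives $V\ge2g-1$. For $g\ge1$ we therefore have $\mathcal N\ge(\sqrt{2g-1}-1)^2/(1+C)$. Substituting this into Eq. (13), with $\eta_0=\inf_\Omega\eta$, yields

$$\boxed{NF\ge2-\frac1g+\frac{\eta_0}{1+C}\,\frac{(\sqrt{2g-1}-1)^2}{g}.} \tag{19}$$

At high gain the excess over the quantum limit is at least $2\eta_0/(1+C)$. For narrow bands, the excess in Eq. (3) is asymptotic to $2\eta/C$, so Eq. (19) is tight as $C\to\infty$. A lossless dispersionless fiber with $r=I_s/I_i$ thus reaches both Eq. (18) and Eq. (19) to leading order.

### C. Pump depletion and higher-order mixing

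Equations (16) and (18) do not require an undepleted pump. Let $\Pi$ project on a spectral window that contains all the waves, and let $E(z,t)$ be any classical solution in that window with $|E|^2\le P(z)$. Linearization about $E$ gives [7]

$$\hat e'=\Big(iH-\frac\alpha2\Big)\hat e+i\Pi E\big[\gamma(E^*\hat e+E\hat e^\dagger)+\hat m+\hat m^\dagger\big]+\sqrt\alpha\,\hat v ,$$

where $\gamma(-\Omega)=\gamma^*(\Omega)$ and $N(-\Omega)=N(\Omega)$. For $\hat X=\langle u,\hat e\rangle+\mathrm{h.c.}$, replace Eq. (7) by

$$u'=\Big(iH+\frac\alpha2\Big)u+i\sqrt2\,\Pi E\gamma^*y,\qquad x=\frac{E^*u+Eu^*}{\sqrt2},\qquad y=\frac{E^*u-Eu^*}{\sqrt2}.$$

The terms in $\hat e$ again cancel from $\hat X'$. The remaining phonon term is $-i\sqrt2\int y\,(\hat m+\hat m^\dagger)dt$, whose variance per unit length is $2\langle y,Ny\rangle$.

Equations (8) and (9) therefore hold unchanged, and $\|x\|^2+\|y\|^2=2\|E^*u\|^2\le2P\|u\|^2$. Section IV A used nothing else. Its bounds thus cover saturated and cascaded mixing, as well as solitons, with the suprema taken over all frequency differences in the window.

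## V. FOPA with a flat Raman response

We now take $\gamma$ and $N>0$ to be constant over the beat band, with $0\le\gamma_2<\gamma_1$. The fiber loss is a number $\alpha(z)$ common to both bands. Let $R_{opt}$ be the infimum of $R_t$ over all amplifiers of Sec. III with peak flux at most $P(z)$ and loss at least $\alpha(z)$.

### A. The optimized phase mismatch

It suffices to use amplifiers described by Eq. (1). This equation is exact for a CW pump. In the broadband limit of Ref. [4], where dispersion within each band is neglected, it also holds for a pump pulse that is flat across the seed.

For Eq. (1), the ratio $q=u_-/u_+$ obeys, by Eq. (7),

$$q'/q=-2i\delta+i\gamma^*P\,(q+q^{-1}-2). \tag{20}$$

The mismatch steers the phase of $q$ but has no direct control over its modulus, which Raman gain drives away from 1. We must show that this imbalance does no harm.

Let $\tilde\Lambda$ solve Eq. (15) with $|\gamma|$ replaced by $\gamma_1$:

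$$\tilde\Lambda'=\alpha(1-\tilde\Lambda)-2P(W-N),\qquad W=\sqrt{N^2+\gamma_1^2\tilde\Lambda^2},\qquad\tilde\Lambda(0)=1. \tag{21}$$

Define $\theta\in(0,\pi/2)$ by $\cos\theta=N/W$ and $\sin\theta=\gamma_1\tilde\Lambda/W$. Let $b$ solve

$$b'=P\big[\gamma_2(1-\cos\theta)-\gamma_2(1+\cos\theta)b^2-2\gamma_1b\sin\theta\big],\qquad b(0)=0. \tag{22}$$

The proposed profile is

$$\boxed{\delta(z)=-\frac{\theta'}2+\frac P2\,\mathrm{Re}\big[\gamma^*(q+q^{-1}-2)\big],\qquad q=\frac{1-b}{1+b}\,e^{i\theta}.} \tag{23}$$

For this $q$,

$$q+q^{-1}=\frac{2[(1+b^2)\cos\theta-2ib\sin\theta]}{1-b^2}.$$

The real part of Eq. (20) is then Eq. (22), and its imaginary part is Eq. (23). So $q$ solves Eq. (20) as long as $|b|<1$.

We first bound the imbalance $b$. It stays nonnegative, because $b'\ge0$ at $b=0$. Put

$$B=\gamma_2\tilde\Lambda/W=\tan\varphi\,\sin\theta<1 .$$

Since $dB/d\tilde\Lambda=\gamma_2\cos^2\theta/W$ and $\tilde\Lambda'\ge-2PW(1-\cos\theta)$, we have

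$$B'\ge-2P\gamma_2\cos^2\theta\,(1-\cos\theta).$$

Dropping the $b^2$ term in Eq. (22) and subtracting gives

$$(b-B)'\le-2P\gamma_1\sin\theta\,(b-B)-P\gamma_2(1-\cos\theta)(1+2\cos\theta-2\cos^2\theta).$$

The last term is nonpositive and $b(0)\le B(0)$. Gronwall's inequality therefore gives $0\le b\le B<1$ along the whole fiber.

We next evaluate the noise. With $S=2b/(1+b^2)$ and $c=(1-b^2)/(1+b^2)$,

$$|y|^2=P\|u\|^2(1-c\cos\theta),\qquad y^*x=P\|u\|^2(S+ic\sin\theta).$$

Form $F$ as in Sec. IV A, with $\tilde\Lambda$ in place of $\Lambda$. Using $N\cos\theta+\gamma_1\tilde\Lambda\sin\theta=W$ and $1-c=bS$, Eq. (17) becomes

$$F'=2P\|u\|^2\big[W(1-c)-\gamma_2\tilde\Lambda S\big]=2P\|u\|^2\,WS\,(b-B)\le0. \tag{24}$$

The quadrature $u(L)$ thus has normalized variance at most $\tilde\Lambda(L)$.

This quadrature can be measured by direct detection. The propagator of Eq. (1) is invertible, so some coherent input in the two bands produces $\bar\psi(L)\propto Zu(L)$. For that input, $u(L)$ is the quadrature measured by $I_s-I_i$.

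A seed in the signal band alone gives the same infimum. A first pumped section of length $z_0$ generates a small idler, and attenuators and phase shifters then set the required ratio of amplitudes. The covariance at this point differs from that of vacuum by $O(z_0)$. We start the construction there and let $z_0\to0$, raising the seed flux to keep the beams bright.

Together with Eq. (16), this proves

$$\boxed{\Lambda(L)\le R_{opt}\le\tilde\Lambda(L).} \tag{25}$$

The two sides are close. By concavity of the square root,

$$\sqrt{N^2+\gamma_1^2\lambda^2}-N\ge f(\lambda)\cos^2\varphi .$$

Comparison of Eqs. (15) and (21) shows that $\tilde\Lambda$ at flux $P/\cos^2\varphi$ is no larger than $\Lambda$ at flux $P$. Hence the profile (23), with the pump power raised by $1/\cos^2\varphi$, performs at least as well as every pulsed amplifier of peak flux $P$.

### B. Noise reduction without loss

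Put $\rho=N/|\gamma|$ and $\xi=\rho/\Lambda$. For $\alpha=0$, Eq. (15) reads $d\xi/d\Phi=2|\gamma|\xi/(\xi+\sqrt{1+\xi^2})$. Its solution is

$$2|\gamma|\Phi=K(\rho/\Lambda)-K(\rho),\qquad K(\xi)=\xi+\sqrt{1+\xi^2}-\operatorname{arsinh}\frac1\xi . \tag{26}$$

As $\rho\to0$ this gives $\Lambda=e^{-2|\gamma|\Phi}$, the optimized single-mode value of Ref. [4]. The decay changes from exponential to $1/\Phi$ near $\Lambda=\rho$.

When the phonon energy is much smaller than the thermal energy, $\gamma_2\ll N$. In the limit $\gamma_2\to0$ at fixed $N$, the two sides of Eq. (25) coincide, so Eq. (26) is the exact optimum. Then $b=0$ and $\theta'=-2\gamma P\cos\theta(1-\cos\theta)$, and the profile becomes

$$\delta(z)=-\gamma P\Big(1-\frac{\rho}{\sqrt{\rho^2+\Lambda(z)^2}}\Big)^2. \tag{27}$$

For small $\rho$, the fiber should start near phase matching and be tapered toward zero dispersion. If it stays phase matched instead, the squeezed quadrature has $q=i$. Equations (8) and (9) then give it the variance $\rho+(1-\rho)e^{-2\gamma\Phi}$, which saturates at $\rho$.

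In silica at small detuning, $\tan\varphi\approx\Omega T_R$ with $T_R\approx3$ fs [11]. At 1 THz this gives $1/\cos^2\varphi\approx1.0004$, and $\rho\approx1/4$ at room temperature. For $\rho=1/4$, $\gamma_2\to0$ and a nonlinear phase $\gamma\Phi=5$, the formulas above give:

| Case | Reduction below the SNL |
|---|---|
| No Raman noise, $e^{-2\gamma\Phi}$ | 43.4 dB |
| Phase-matched fiber | 6.0 dB |
| Dispersionless fiber, Eq. (5) | 11.6 dB |
| Optimum over all amplifiers, Eq. (26) | 12.7 dB |

### C. Influence of distributed loss

Suppose $P\le P_0$ and $\alpha\ge\alpha_0>0$ along the fiber. Then $\Lambda$ cannot cross the root $\Lambda_\infty$ of $\alpha_0(1-\lambda)=2P_0f(\lambda)$. With $\ell=\alpha_0/(2|\gamma|P_0)$, solving this quadratic equation gives, for every length,

$$R_t\ge\Lambda_\infty,\qquad\frac{\Lambda_\infty}{1-\Lambda_\infty}=\rho\ell+\sqrt{\ell^2+2\rho\ell+\rho^2\ell^2}. \tag{28}$$

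For constant $P$ and $\alpha$, the profile (23) reaches this value, with $|\gamma|$ replaced by $\gamma_1$, in the limit of a long fiber.

At $\rho=0$ we recover the internal loss limit $\ell/(1+\ell)$ of Ref. [12]. For $\ell\ll\min(\rho,1/\rho)$, however,

$$\Lambda_\infty\simeq\sqrt{2\rho\ell}=\sqrt{\alpha_0/(\kappa P_0)} .$$

In a low-loss fiber the true floor is therefore far above the loss limit $\ell$, yet far below the phase-matched Raman floor $\rho$. A similar square-root law is known for particular spin squeezing protocols in cavities [16]. A benefit from phase mismatch has also been observed in atomic vapors [17].

### D. Influence of the pump shape and of excess seed noise

The dispersionless amplifier of Eq. (5) is asymptotically optimal and needs no taper. Its weight $r=I_s/I_i$ makes the mean of $I_s-rI_i$ vanish for every seed energy. Excess intensity noise of the seed therefore cancels, as noted in Ref. [4].

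The flatness of the pump does matter. Consider the Gaussian pump and Gaussian seed of Ref. [4], with the seed in the Stokes band and with pump-to-seed bandwidth ratio $p$. Without loss or dispersion, each time slice is an independent amplifier with $\Phi=\Phi_0w(t)$, where $w$ is the pump intensity normalized to its peak. Averages over the seed intensity are $\overline{w^j}=(1+jp^2)^{-1/2}$.

We average Eq. (4), divide by the average of $g+r^2g_i$, and put $r=1+\beta/\Phi_0$. As $\Phi_0\to\infty$,

$$R_t\to\frac{\overline{(2\gamma_2w-\beta|\gamma|^2w^2)^2}}{|\gamma|^2\,\overline{w^2}} .$$

If instead $|r-1|\Phi_0\to\infty$, the first term of Eq. (4) makes $R_t$ diverge. Minimizing over $\beta$ therefore gives

$$\lim_{\Phi_0\to\infty}\min_rR_t=4\sin^2\varphi\left[1-\frac{\sqrt{(1+2p^2)(1+4p^2)}}{1+3p^2}\right]. \tag{29}$$

For $\gamma_2>0$ this floor is positive at every $p>0$, because one electronic weight cannot balance the Raman gain in all time slices. It is close to $2p^4\sin^2\varphi$ for small $p$, and it is absent for a flat-top pump.

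## VI. Summary and discussion

We have bounded the noise of a FOPA with Raman scattering and loss over all pump pulses, seeds, dispersion maps and filters. The intensity difference noise cannot fall below the solution of Eq. (15), even with pump depletion and higher-order mixing. For a flat response, the mismatch profile (23) reaches this limit to within a factor $1/\cos^2\varphi$ in pump power. At a given peak power, engineering the JSF can therefore gain no more than that factor. The noise figure obeys Eq. (13), and Eq. (19) gives its least possible Raman excess to leading order.

The method avoids both a series for the Bogoliubov transformation [4] and a Schmidt decomposition [5]. It follows only the mode that is measured, which is why the results do not depend on the form of the JSF.

The theory is linearized in the quantum fluctuations and assumes co-polarized waves in a single pass, without measurement feedback. Outside the Raman band $\kappa$ is infinite, and Eq. (15) reverts to the usual balance of gain and loss. We have not closed the gap in Eq. (25) for $\gamma_2>0$, and we have shown Eq. (19) to be tight only as $C\to\infty$.
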